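# The exact price of few stages in sequential testing and design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tests of composite hypotheses in multiparameter exponential families, where the statistician may also choose among several experiments. Let α be the error probability, L = log(1/α) and ℓ = log L. Under a nondegeneracy condition, we show that the best test with at most K ≥ 3 stages exceeds the first-order optimal average sample size by (C+o(1))L^ρ ℓ^{1−ρ}, where ρ = 2^{−(K−2)}, and we identify C. We also find the exact second-order term of the fully sequential problem. Attaining that term takes log₂(ℓ/log ℓ)+O(1) stages. For best-arm identification, the optimal sample size is T(θ)(L+(½+o(1))ℓ) at almost every instance.

## 1. Introduction

How many observations are lost by sampling in a few stages instead of one at a time, and how should the stages be chosen? The best previous answers are these.

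* **Three stages.** For separated hypotheses in a one-parameter exponential family, Lorden [12] proved that three stages are first-order efficient, with excess O(√(Lℓ)), and that two are not. The survey [3] describes this result and its multiparameter extensions.
* **A cost per stage.** Bartroff [2] found second-order optimal tests of simple hypotheses when each stage has a cost and the number of stages is not capped. His thesis [1] treats separated one-parameter composite hypotheses.
* **Choice of experiments.** The first-order theory goes back to Chernoff [4] and, for best-arm identification, to Garivier and Kaufmann [6]. Keener [8] and Lalley and Lorden [9] obtained higher-order results for finite parameter spaces. The recent general theory of Degenne and Serré [5] is first-order, and lists the next term as open.
* **Batched identification.** Jin et al. [7] attain first-order optimality with 3+o(1) expected batches. Tuynman and Degenne [14] bound the number of batches needed to come within a given factor of the optimum.
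* **The term ½ℓ.** Pollak [13] found it for one-parameter power-one tests of a simple null.

To my knowledge, neither the sharp constant for K = 3 nor the order of the loss for any K ≥ 4 was known, even in Lorden's model. Nor was the second-order term of fully sequential identification of the best of three or more arms. Theorems 1–3 determine all of these in one model.

The proofs build on several known ideas. Lorden [12] used a pilot stage and a final safety stage. Bartroff [2] found the schedule x ↦ √(x log x). Sampling by an estimated optimal design comes from [4, 6]. The use of nearby parameters to exclude superefficiency goes back to Le Cam [11].

## 2. Setting and results

### The model

There are experiments a = 1,…,A. Experiment a yields an observation in ℝ^d with density exp(θ·x−ψ_a(θ)) with respect to a measure that may depend on a. The parameter θ lies in an open convex set Θ. Put H_a = ∇²ψ_a(θ), and assume Σ_a H_a is positive definite.

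Let I_a(θ,λ) be the Kullback–Leibler divergence of experiment a. For n ∈ ℝ^A write I_n = Σ n_a I_a and H_n = Σ n_a H_a. The norm |·| is the sum of absolute values, vector inequalities are coordinatewise, and **1** is a vector of ones.

At each stage a test chooses how many observations to take from each experiment, using past data and possibly randomization. Its final count vector is N and its number of stages is M. If it never stops, |N| = ∞.

There are finitely many decisions. Decision δ is wrong on a set W_δ, which is a finite union of relatively closed convex subsets of Θ, called its pieces. A test has **level α** if P_λ(decide δ) ≤ α for every δ and every λ ∈ W_δ.

Let 𝒰 ⊂ Θ be open. We assume that each component of 𝒰 has a decision δ and pieces Λ_1,…,Λ_J of W_δ such that the following hold for all θ in the component.

**(R1)** δ is the only correct decision at θ.

**(R2)** The design problem

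$$T(\theta)=\min\{|t| : t\ge0,\ I_t(\theta,\lambda)\ge1\ \text{ for all }\lambda\in W_\delta\}$$

has a unique solution t = t(θ), and t > 0. The function I_t(θ,·) has a minimizer on each piece. These minimizers and t are locally Lipschitz in θ. The minimum equals 1 on each Λ_j, where it is attained at λ_j = λ_j(θ). It exceeds 1 on the other pieces.

**(R3)** The J×A matrix D = (I_a(θ,λ_j)) has rank J, and Dᵀq = **1** for some q > 0.

Conditions (R2) and (R3) say that the design problem is nondegenerate and uses every experiment. We always assume (R1)–(R3). The next two conditions are used only where stated.

**(R4)** The maps λ_j are C¹ and have the same constant rank d−r throughout 𝒰.

**(S)** There is a one-stage level-α test with O(L) observations.

Let π be any absolutely continuous probability measure with compact support Π ⊂ 𝒰, and put T̄ = ∫T dπ. Define

$$V_K=\inf\int E_\theta|N|\,\pi(d\theta),$$

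where the infimum is over level-α tests that always decide within K stages. Let V_∞ be the infimum with no cap. The measure π only weights sample sizes: errors are controlled on the whole of each W_δ.

### The constant

Fix K ≥ 3. Put k = K−2, ρ = 2^{−k}, and

$$z_i=\sqrt{2(2^{-i}-\rho)}\quad(1\le i<k),\qquad z_k=\sqrt{2(1-\rho)}.$$

Let U be the matrix with columns θ−λ_j, and let p_a = min_Π t_a. Put 𝒲 = {w : Dᵀw ≥ 0}. Set 𝒲_i = 𝒲 for i < k, and let 𝒲_k consist of the J negative coordinate vectors.

A **plan** at θ consists of m_1,…,m_{k−1} ∈ ℝ₊^A and y_k ∈ ℝ^J such that

$$w\cdot y_i\ \ge\ z_i\sqrt{w^\top\Sigma_{i-1}w}\qquad(w\in\mathcal W_i,\ 1\le i\le k),\tag{1}$$

where

$$\Sigma_0=U^\top(H_tH_p^{-1}H_t-H_t)U,\qquad y_i=Dm_i,\quad \Sigma_i=U^\top H_{m_i}U\quad(1\le i<k).$$

Let C_K(θ) be the infimum of the cost −q·y_k over all plans. Informally, y_i is the rescaled shortfall of evidence that the test aims for i stages after its pilot.

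### Results

All limits are as α → 0.

**Theorem 1 (K stages).** Assume (S). For every fixed K ≥ 3,

$$V_K=\bar T L+\Big(\int C_K\,d\pi+o(1)\Big)L^{\rho}\ell^{1-\rho},\qquad 0<\int C_K\,d\pi<\infty.$$

**Theorem 2 (no cap).** Assume (R4). Then

$$V_\infty=\bar T\,\big(L+(r/2+o(1))\,\ell\big).$$

Moreover, there are level-α tests with E_θ|N| ≤ T(θ)(L+(r/2+o(1))ℓ) uniformly on Π.

**Theorem 3 (number of stages).**

(a) Assume (R4) and (S), and put K\* = log₂(ℓ/log ℓ). If K ≥ K\*+9, then V_K−V_∞ = o(ℓ). If K ≤ K\*−3, then (V_K−V_∞)/ℓ → ∞.

(b) Let each stage cost h = L^γ, where 2^{−m} < γ < 2^{−(m−1)} for an integer m ≥ 1. Over all level-α tests,

$$\inf\int E_\theta(|N|+hM)\,d\pi=\bar TL+(m+1+o(1))h.$$

Part (b) extends the critical bands of [2] to the present model.

**Corollary 4 (best-arm identification).** Let A ≥ 2 arms belong to a one-parameter exponential family, with no indifference zone. There are procedures with error probability at most α such that

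$$E_\theta|N|\le T(\theta)\big(L+(\tfrac12+o(1))\ell\big)\quad\text{for Lebesgue-almost every }\theta.$$

Conversely, every sequence of procedures with error probabilities at most α → 0 satisfies limsup (E_θ|N|−T(θ)L)/ℓ ≥ T(θ)/2 for almost every θ.

### Two explicit cases

Put Γ_K = ∏_{i=1}^k z_i^{2^{i−k}}.

*Lorden's model.* Take A = d = 1 and test θ ≤ θ₀ against θ ≥ θ₁, where θ₀ < θ₁. All the conditions hold on the interiors of the hypotheses, with r = 1. Let I and σ² be the mean and variance under θ of the log-likelihood ratio against the nearest point of the other hypothesis. Let I_max = max_Π I. Taking equality in (1) gives

$$C_K=\frac{\Gamma_K}{I}\Big(\frac{\sigma^2}{I}\Big)^{1-\rho}\Big(\frac{I_{\max}}{I}-1\Big)^{\rho}.$$

The same formula holds in any dimension whenever A = J = 1.

*Selecting the best of A unit-variance normal means, with an indifference zone.* The conditions are checked in Section 8. Here 𝒲 is the positive orthant and (Σ_i)_{jj} = 2(y_i)_j for i ≥ 1. By the triangle inequality, (1) need only be checked on coordinate vectors. Hence

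$$C_K=\Gamma_K\,2^{1-\rho}\sum_j q_j\Big(\sum_a D_{ja}t_a\,(t_a/p_a-1)\Big)^{\rho}.$$

## 3. Preliminaries

Constants c, C > 0 do not depend on L. They are uniform over Π unless θ has been fixed. Fix a compact neighbourhood Π⁺ ⊂ 𝒰 of Π.

Realize each experiment as an i.i.d. stream. Let 𝓛_n be the log-likelihood of the first n_a observations of each stream a. Let θ̂(n) be its maximizer, and let ξ(n) = ∇𝓛_n(θ) be the centred sum of these observations. Then 𝓛_n(θ̂)−𝓛_n(λ) = I_n(θ̂,λ).

Put Z_j(n) = 𝓛_n(θ)−𝓛_n(λ_j), and define the **deficit**

$$x(n)=L\mathbf 1-Z(n)=L\mathbf 1-Dn-U^\top\xi(n).$$

Stages are numbered from 0. After stage i, the count is n_i, the information is 𝓕_i, and the deficit is x_i = x(n_i). Put Δ_i = n_i−n_{i−1}, with n_{−1} = 0 and with Δ_i = 0 after stopping.

Since Dt = **1** and Dᵀq = **1**, we have q·**1** = T. When E_θ|N| < ∞, Wald's identities give

$$e(\theta):=E_\theta|N|-TL=-E_\theta\, q\cdot x(N),\qquad E_\theta|\xi(N)|^2\le C\,E_\theta|N|.\tag{2}$$

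Write ē = 1+e⁺.

The kernel of H_a does not depend on the parameter. So, uniformly for θ, λ, ϑ in a compact convex subset of Θ,

$$I_a(\theta,\lambda)\asymp I_a(\lambda,\theta)\asymp(\theta-\lambda)^\top H_a(\vartheta)(\theta-\lambda).\tag{3}$$

Together with Dᵀq = **1**, this gives tr(UᵀH_mU) ≍ |m| for m ≥ 0. The cone 𝒲 is pointed and polyhedral, and q lies in its interior.

We use the standard moderate deviation principle, a consequence of the Gärtner–Ellis theorem [10]. Let S be a sum of independent centred variables drawn from finitely many fixed laws, each with a finite moment generating function near 0. If Var S = V, g → ∞ and g²/V → 0, then

$$\log P(S\le-g\sqrt V)\sim-g^2/2.\tag{4}$$

**Lemma 1.** Let θ ∈ Π⁺.

(a) Suppose |t′−t|+|θ′−θ| ≤ η with η small, and put f = I_{t′}(θ′,·). Then inf_{Λ_j} f ≥ f(λ_j)−Cη². If Cη ≤ σ ≤ c, then f(λ) ≥ f(λ_j)+cσ² for every λ ∈ Λ_j with |λ−λ_j| ≥ σ.

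(b) As θ′ → θ, we have I_{t(θ′)}(θ′,λ_j(θ)) = 1+O(|θ′−θ|²) and

$$D(\theta)\,t(\theta')=\mathbf 1-U^\top H_t(\theta'-\theta)+O(|\theta'-\theta|^2).$$

*Proof.* By optimality, ∇_λ I_t(θ,λ_j)·(λ−λ_j) ≥ 0 for λ ∈ Λ_j. Replacing (t,θ) by (t′,θ′) changes the gradient by O(η). So for λ ∈ Λ_j near λ_j,

$$f(\lambda)-f(\lambda_j)\ge c|\lambda-\lambda_j|^2-C\eta|\lambda-\lambda_j|.$$

Convexity of f and Λ_j gives (a). For (b), take t′ = t(θ′), so that inf f = 1. Then expand f(λ_j) in θ′, using ∇_θ I_a(θ,λ) = H_a(θ−λ). ∎

**Lemma 2.** Every level-α test with E_θ|N| < ∞ satisfies the following.

(a) E_θ (x(N)_j)⁺ ≤ C. Hence e ≥ −C and E_θ|x(N)| ≤ Cē.

(b) E_θ(w·x_i)⁻ ≤ C|w|ē for every i and every w ∈ 𝒲.

(c) If e(θ) = o(L), then N/L → t(θ) in P_θ-probability.

*Proof.* By (R1) and a change of measure,

$$P_\theta(x(N)_j>u)\le P_\theta(\text{decision}\ne\delta)+e^{L-u}P_{\lambda_j}(\text{decide }\delta)\le C\alpha+e^{-u}.$$

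The same probability is also at most e^{L−u}. Integrate the first bound over [0,2L] and the second over the rest. With (2) and q > 0, this proves (a).

For w ∈ 𝒲 we have w·x_i ≥ E[w·x(N) | 𝓕_i], so (b) follows from (a).

For (c), equation (2) gives ξ(N) = O_P(√L), and (a) then gives |N|/L → T in probability. The change of measure above applies to each fixed λ ∈ W_δ and yields I_N(θ,λ) ≥ L−o_P(L). Using a countable dense set of λ, every weak limit of N/L almost surely solves the design problem. That solution is unique. ∎

**The pilot stage.** Suppose a sequence of tests has ∫e dπ = o(L). Along a subsequence, e(θ) = o(L) for π-almost every θ. We have n_0 ≤ N, and the law of n_0 does not depend on θ. Lemma 2(c) and the continuity of t therefore give ε_L ↓ 0 with

$$P\big(n_0\le(1+\varepsilon_L)Lp\big)\to1.\tag{5}$$

## 4. The lower bound in Theorem 1

The stages are 0,…,k+1. Put

$$s_i=L^{2^{-i}}\ell^{1-2^{-i}},\qquad\text{so that}\quad s_0=L,\quad s_i^2=s_{i-1}\ell,\quad s_k=L^\rho\ell^{1-\rho}.$$

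The key lemma says that an efficient test must have essentially all its evidence before its last permitted stage.

**Lemma 3.** Every level-α test with at most K stages satisfies P_θ(x_{k,j} > 2ℓ) ≤ Cē/L, uniformly on Π.

*Proof.* Write x = x_{k,j}, λ = λ_j, m = Δ_{k+1} and μ = (Dm)_j. Fix a small ε > 0.

On the event {μ > x+εL/2} we have E[−x(N)_j | 𝓕_k] > εL/2. By Lemma 2(a), this event has probability at most Cē/L. Also P_θ(x > 2L) ≤ e^{−L}. It remains to bound the probability of

$$B=\{2\ell<x\le2L,\ \ \mu\le x+\varepsilon L/2\}\in\mathcal F_k.$$

Put τ = min(1, εL/μ). Let Q agree with P_θ through stage k. In the last stage, let Q draw ⌈τm_a⌉ observations of experiment a under λ, and the others under θ. We compare Q with both P_θ and P_λ.

Given 𝓕_k, the Q-mean and Q-variance of log(dQ/dP_θ) are at most C(εL+1), by (3). For small ε, therefore, log(dQ/dP_θ) ≤ L/2 with conditional Q-probability at least 3/4.

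Next, log(dQ/dP_λ) equals L−x plus the log-likelihood ratio of the last-stage observations drawn under θ. Work on B. If τ = 1, this quantity equals L−x ≤ L−2ℓ. If τ < 1, its conditional mean is at most L−x+μ−εL ≤ L−εL/2, and its conditional variance is O(L). In both cases it is at most L−2ℓ with conditional Q-probability at least 3/4.

Intersect these two events with B and split according to the decision:

$$\tfrac12P_\theta(B)\le e^{L/2}P_\theta(\text{decision}\ne\delta)+e^{L-2\ell}P_\lambda(\text{decide }\delta)=O(L^{-2}).\qquad∎$$

Lemma 2(b) for i < k, and Lemma 3 for i = k, give a single tail bound. At any parameter in Π with ē ≤ L^{ρ+o(1)}, and for fixed c > 0 and w ∈ 𝒲_i,

$$P(w\cdot x_i\le-cs_i)\le L^{-z_i^2/2+o(1)}\qquad(1\le i\le k).\tag{6}$$

### Step 1: reduction to one parameter

Take a sequence of tests for which ∫e dπ/s_k converges to a finite limit. For h ∈ ℚ^d put θ′ = θ+h√(ℓ/L).

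The corresponding translates of π converge to π in total variation. By Markov's inequality,

$$\pi\{\theta:\ \theta'\notin\Pi\ \text{ or }\ \bar e(\theta')>s_k\ell\}\to0.$$

By diagonalization and Borel–Cantelli, there is a subsequence along which (5) holds and, for π-almost every θ and every rational h, eventually

$$\theta'\in\Pi\quad\text{and}\quad\bar e(\theta')\le s_k\ell.\tag{7}$$

Since e ≥ −C, Fatou's lemma reduces the lower bound to proving liminf e(θ)/s_k ≥ C_K(θ) for such θ. Fix one. We may pass to a further subsequence attaining this lower limit, and assume e(θ) = O(s_k).

### Step 2: stages 2,…,k

Fix 2 ≤ i ≤ k and w ∈ 𝒲_i. Let V = wᵀUᵀH_{Δ_i}Uw, the variance of w·x_i given 𝓕_{i−1}. We claim that for η > 0 and 0 < z < z_i,

$$P_\theta\big(V\ge\eta s_{i-1},\ \ w\cdot x_i<z\sqrt{V\ell}\big)\to0.\tag{8}$$

Choose z < z′ < z″ < z_i, and let

$$B=\{V\ge\eta s_{i-1},\ \ E[w\cdot x_i\mid\mathcal F_{i-1}]\le z'\sqrt{V\ell}\}.$$

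On B, by (4), the conditional probability that w·x_i ≤ −(z″−z′)√η s_i is at least L^{−z″²/2−o(1)}. So (6) forces P_θ(B) → 0. Off B, Chebyshev's inequality bounds the conditional probability of the event in (8) by 1/((z′−z)²ℓ). This proves (8).

### Step 3: the scale of each stage

Lemma 3, together with Lemma 2(b) for w = q, gives x_k = O_P(s_k). Hence

$$|\Delta_{k+1}|=q\cdot x_k-E[q\cdot x(N)\mid\mathcal F_k]=O_P(s_k).\tag{9}$$

Suppose x_i = O_P(s_i) for some 2 ≤ i ≤ k. Apply (8) to J linearly independent vectors in 𝒲_i. Each corresponding V is O_P(s_i²/ℓ) = O_P(s_{i−1}), and their sum is at least c|Δ_i|. Therefore

$$\Delta_i=O_P(s_{i-1}),\qquad x_{i-1}=D\Delta_i+o_P(s_{i-1}).\tag{10}$$

By backward induction, (10) holds for all 2 ≤ i ≤ k. In particular N−n_1 = o_P(L), so n_1/L → t by Lemma 2(c).

### Step 4: stage 1

Put Y = (L**1**−Dn_1)/s_1, so that x_1/s_1 = Y+o_P(1). Take w ∈ 𝒲_1, in the interior of 𝒲 if k ≥ 2. Then w also lies in 𝒲_1 at all nearby parameters. Suppose V = wᵀΣ_0w > 0. We claim that

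$$P_\theta(w\cdot Y\le z\sqrt V)\to0\qquad\text{for }0<z<z_1.\tag{11}$$

For h ∈ ℚ^d and g ∈ ℝ^d, define a law Q on the streams as follows. In stream a:

* the first ⌈(1+ε_L)Lp_a⌉ observations have parameter θ;
* the next ⌈L(t_a−p_a)⌉ have parameter θ′+g√(ℓ/L);
* all others have parameter θ′.

By (5), the laws of n_1 under Q and P_θ differ by o(1) in total variation. A mean and variance calculation gives

$$\log\frac{dQ}{dP_{\theta'}}=(\kappa+o_Q(1))\ell,\qquad 2\kappa=h^\top H_ph+g^\top H_{t-p}g.\tag{12}$$

Let primes denote quantities defined at θ′. Since n_1/L → t, Kolmogorov's maximal inequality gives

$$\xi'(n_1)/s_1=-H_ph+H_{t-p}g+o_Q(1).$$

Also (D′−D)n_1 = (D′−D)(n_1−Lt)+L(D′t−**1**). The first term is o_Q(s_1), because D is Lipschitz. The second is s_1(UᵀH_th+o(1)), by Lemma 1(b) with θ and θ′ exchanged. Hence

$$x_1'/s_1=Y-U^\top H_{t-p}(h+g)+o_Q(1).\tag{13}$$

Put v = Uw and note that V = vᵀ(H_{t−p}+H_{t−p}H_p^{−1}H_{t−p})v. For z < ζ < z_1, the choice

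$$g=\zeta v/\sqrt V,\qquad h=H_p^{-1}H_{t-p}\,g$$

gives vᵀH_{t−p}(h+g) = ζ√V and κ = ζ²/2. Perturb h to a rational vector, keeping the first quantity above z√V and κ below z_1²/2.

If (11) fails, then by (13), Q(w·x_1′ ≤ −cs_1) is bounded below along a subsequence, for some c > 0. By (12), P_{θ′}(w·x_1′ ≤ −cs_1) ≥ L^{−κ−o(1)}. This contradicts (6), which applies at θ′ by (7).

### Step 5: conclusion

By Step 3, the vector (Δ_2/s_1,…,Δ_k/s_{k−1}, x_k/s_k) is tight. Let (m_1,…,m_{k−1},y_k) be a weak limit. By (10), x_i/s_i converges jointly to Dm_i for i < k.

Apply (8) and (11) on a countable dense set of vectors w, and use (6) where the limiting variance is zero. This shows that the limit almost surely satisfies (1). Thus −q·y_k ≥ C_K(θ) almost surely.

By (9),

$$-q\cdot x(N)=-q\cdot x_k+|\Delta_{k+1}|+O_P(\sqrt{s_k})\ \ge\ -q\cdot x_k-o_P(s_k).$$

Since E(q·x(N))⁺ ≤ C, equation (2) gives liminf e(θ)/s_k ≥ C_K(θ).

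**Positivity of the constant.** If t(θ) ≠ p, then Σ_0 ⪰ UᵀH_{t−p}U ≠ 0. Each 𝒲_i spans ℝ^J, so (1) successively gives positive lower bounds on |m_1|,…,|m_{k−1}| and on −q·y_k. Hence C_K(θ) > 0.

By Lemma 1(b), nearby points θ, θ′ of the set {t = p} satisfy UᵀH_t(θ′−θ) = O(|θ′−θ|²). That set therefore has no Lebesgue density point, and is null. So ∫C_K dπ > 0.

## 5. The upper bound in Theorem 1

### Error control

Write θ̂ = θ̂(n) and G_j(n) = inf_{λ∈Λ_j} I_n(θ̂,λ). Say that n **certifies** δ if θ̂ ∈ Π⁺ lies in a component with decision δ, and

$$|n-Lt(\hat\theta)|\le\ell\sqrt L,\qquad G_j(n)\ge b\quad(1\le j\le J).$$

**Lemma 4.** Let b = L+dℓ or, under (R4), b = L+(r/2)ℓ+(2d+1)log ℓ. For large L, every sampling rule and every λ ∈ W_δ satisfy

$$P_\lambda(\text{stop at a count certifying }\delta)\le\alpha/2.$$

*Proof.* Partition Π⁺ into O(L^{d/2}) cells by a grid of mesh L^{−1/2}, and pick a point ϑ in each cell. At a certifying count with θ̂ in the cell of ϑ,

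$$\mathcal L_n(\vartheta)-\mathcal L_n(\lambda)=I_n(\hat\theta,\lambda)-I_n(\hat\theta,\vartheta)\ge I_n(\hat\theta,\lambda)-C.$$

If λ ∈ Λ_j, then I_n(θ̂,λ) ≥ b. If λ lies in another piece, then I_n(θ̂,λ) ≥ (1+c)L by (R2). Changing measure from λ to ϑ, the cell contributes at most Ce^{−b} or Ce^{−(1+c)L} respectively. This proves the first case.

Under (R4), consider the cells containing a point ϑ′ with |λ_j(ϑ′)−λ| ≤ ℓ²/√L. By the constant rank theorem there are O(L^{r/2}ℓ^{2d}) of them. In the other cells, Lemma 1(a), with base point θ̂, t′ = n/L and σ = ℓ²/√L, gives I_n(θ̂,λ) ≥ b+cℓ⁴. The total probability is at most

$$Ce^{-b}\big(L^{r/2}\ell^{2d}+L^{d/2}e^{-c\ell^4}\big)=O(\alpha/\ell).\qquad∎$$

Each of our tests first runs an **attempt**. If the attempt ends with a certificate, the test makes that decision. Otherwise it runs a level-α/2 **fallback** on fresh data. The test therefore has level α.

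When stages are capped, the fallback is the test in (S). Otherwise it repeats the attempt with L+1, L+2,… in place of L, until one succeeds. These repetitions have total error at most α/(2(e−1)). Our attempts will succeed with probability tending to 1 uniformly on Π, so either fallback has expected size O(L) there.

An attempt is abandoned if an estimate does not exist or leaves Π⁺, if a batch size is negative, or if a count would exceed B₀L, where B₀ is a large constant. Batch sizes are rounded to integers.

### A good event

By Bernstein's inequality and a union bound in each stream, there is an event 𝓔 with P_θ(𝓔ᶜ) ≤ L^{−2} on which

$$|\xi(n')-\xi(n)|\le C\big(\sqrt{|n'-n|\,\ell}+\ell\big)\qquad(0\le n\le n'\le B_0L\mathbf 1).\tag{14}$$

On 𝓔, if also n ≥ cL**1**, strong concavity of 𝓛_n near θ gives

$$|\hat\theta(n)-\theta|\le C|\xi(n)|/L,\qquad \hat\theta(n)-\theta=H_n^{-1}\xi(n)+O(\ell/L),\tag{15}$$

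$$L|\hat\theta(n')-\hat\theta(n)|\le C|\xi(n')-\xi(n)|+C|n'-n|\sqrt{\ell/L}.\tag{16}$$

If in addition |n−Lt| = O(s_1), then Lemma 1(a) gives G(n) = Z(n)+O(ℓ). So the observable deficit x̂ = b**1**−G satisfies

$$\hat x(n)=x(n)+O(\ell).\tag{17}$$

By Cauchy–Schwarz, 𝓔ᶜ contributes O(1) when (2) is applied to an attempt.

### Choosing plans

Call a plan *strict* if every m_i > 0 and (1) is strict for every nonzero w. Every plan is a limit of strict plans. To see this, note that w·Dt ≥ c|w| on 𝒲. So we may add η_i t to m_i and subtract η_k**1** from y_k, where the η_i are small and √η_i ≪ η_{i+1}.

Strictness persists under small changes of θ and p. Hence C_K is upper semicontinuous, and so bounded on Π.

Given ε > 0, choose a continuous C′ > C_K on Π with ∫C′dπ ≤ ∫C_K dπ+ε. By compactness, we can find p′ with 0 < p′ < p, a number η > 0, and a finite open cover of Π with the following property. Each member of the cover has a plan which, at every θ in that member, costs less than C′(θ) and satisfies

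$$w\cdot y_i\ge z_i\sqrt{w^\top\Sigma_{i-1}w}+3\eta|w|\qquad(w\in\mathcal W_i).\tag{18}$$

Here and for the rest of this section, Σ_0 is computed with p′ in place of p.

### The attempt

Take b = L+dℓ.

**Stage 0.** Sample n_0 = Lp′ and compute θ̂_0 = θ̂(n_0). Choose a member of the cover that contains all points of Π within a fixed small distance of θ̂_0, and adopt its plan. By the Lebesgue number lemma this is possible on 𝓔, and the member then contains θ.

Let D̂, t̂ and ŷ_i be evaluated at θ̂_0. Let D̂⁺ = D̂ᵀ(D̂D̂ᵀ)^{−1}.

**Stage 1.** Sample up to the count n_1 = Lt̂−s_1D̂⁺ŷ_1. We call this stage *on plan*.

**Stage i+1, for 1 ≤ i < k.** Use the first of the following rules that applies.

(A) If stage i was on plan and |x̂_i/s_i−ŷ_i| ≤ ℓ^{−1/4}, take

$$\Delta_{i+1}=s_im_i+\hat D^+(\hat x_i-s_i\hat y_i-s_{i+1}\hat y_{i+1}).$$

This stage is again on plan.

(B) If x̂_i = s_iD̂m for some m ≥ ηt̂, choose such an m measurably. Take Δ_{i+1} = s_im−B_{i+1}s_{i+1}t̂ if i+1 < k, and Δ_{i+1} = s_im+B_ks_kt̂ if i+1 = k.

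(C) Otherwise take Δ_{i+1} = Bs_it̂ and end the attempt.

The large constants B_2,…,B_k and B are chosen in that order. The attempt ends by stage k and then checks for a certificate. With the fallback, the test has at most K stages.

### Analysis

Work on 𝓔. The estimates below show inductively that the attempt is not abandoned, that n_i = Lt+O(s_1), and that x_i = O(s_i) until rule (C) is used. Thus (17) applies. Note also that D̂−D = O(√(ℓ/L)).

For stage 1, Lemma 1(b), (14) and (15) give

$$x_1=s_1y_1+\nu_1+O(s_2),\qquad \nu_1=-U^\top\big[\xi(\lfloor Lt\rfloor)-H_tH_{p'}^{-1}\xi(n_0)\big].$$

The vector ν_1 is a sum of independent centred vectors, with covariance LΣ_0+O(1). It does not depend on which plan was selected.

If stage i ≥ 2 is on plan, then Δ_i = s_{i−1}(m_{i−1}+o(1)) > 0 and

$$x_i=s_iy_i+\nu_i+O(\ell),\qquad \nu_i=-U^\top[\xi(n_i)-\xi(n_{i-1})].$$

Given 𝓕_{i−1}, the vector ν_i is a sum of independent centred vectors, with covariance s_{i−1}(Σ_{i−1}+o(1)).

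Since s_i² = s_{i−1}ℓ, Chebyshev's inequality shows that all stages 1,…,k are on plan with probability 1−o(1). Chernoff's bound, (18), and a union bound over the finitely many plans give, for each nonzero w ∈ 𝒲_i,

$$P_\theta\big(\mathcal E,\ \text{stage }i\text{ on plan},\ w\cdot x_i<2\eta|w|s_i\big)\le L^{-z_i^2/2-c}.\tag{19}$$

We now bound the expectation in (2) for each of the three possible outcomes.

*Rule (B) is used.* The next deficit is ±B_{i+1}s_{i+1}**1** plus an error. By (14), the error is at most Cs_{i+1}, with C independent of B_{i+1} for large L. So if the constants are large, rule (B) applies at every later stage, and the attempt ends with a certificate and a deficit of size O(s_k). This outcome has probability o(1), and contributes o(s_k).

*Rule (C) is used after stage i.* By the previous case, stage i was on plan. Suppose w·x_i ≥ 2η|w|s_i on every extreme ray of 𝒲. Farkas' lemma then gives x_i = s_iDm with m ≥ 2ηt and |m| = O(1). By (17), the condition of rule (B) would hold.

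Hence, by (19), this outcome has probability O(L^{ρ−2^{−i}−c}). For large B it ends with a certificate and a deficit of size O(s_i). It therefore contributes o(s_k).

*All stages are on plan.* The noise ν_k contributes O(√s_{k−1}) = o(s_k) in expectation. So this outcome contributes at most (C′(θ)+o(1))s_k. By (17) and (19), the certificate fails with probability O(L^{ρ−1−c}).

The fallback thus adds O(L)·O(L^{ρ−1−c}+L^{−2}) = o(s_k) observations. Altogether, e(θ) ≤ (C′(θ)+o(1))s_k uniformly on Π. Integrating and letting ε ↓ 0 completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

### Lower bound

Take tests with ∫e dπ = O(ℓ). Along a subsequence, Lemma 2(c) gives N/L → t(θ) in probability for π-almost every θ.

Let θ̃ = θ̂(⌊Lp/2⌋), and define

$$F_\theta=\{\text{decide }\delta,\ \ N\ge Lp/2,\ \ |\tilde\theta-\theta|\le\ell/\sqrt L\}.$$

This event is determined by the data the test observes, and ∫P_θ(F_θ)dπ → 1. For ε > 0, a change of measure gives

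$$P_\theta\big(F_\theta,\ Z_j(N)\le L+(r/2-\varepsilon)\ell\big)\le\alpha^{-1}L^{r/2-\varepsilon}\,P_{\lambda_j(\theta)}(F_\theta).\tag{20}$$

By the constant rank theorem, Π is covered by finitely many bi-Lipschitz charts θ ↔ (φ,χ) ∈ ℝ^{d−r}×ℝ^r in which λ_j depends only on φ. For fixed φ and fixed data, the values of χ with |θ̃−θ| ≤ ℓ/√L have measure at most C(ℓ/√L)^r. By Fubini's theorem and the level constraint,

$$\int P_{\lambda_j(\theta)}(F_\theta)\,d\chi\le C\alpha(\ell/\sqrt L)^r.$$

So the Lebesgue integral over Π of the left side of (20) is O(ℓ^rL^{−ε}), which tends to 0. Its π-integral also tends to 0, because π is absolutely continuous.

Thus every Z_j(N) exceeds L+(r/2−ε)ℓ with π-averaged probability tending to 1. Now (2), Lemma 2(a) and q·**1** = T give ∫e dπ ≥ (r/2−ε−o(1))T̄ℓ. Let ε ↓ 0.

### Upper bound

Take b = L+(r/2)ℓ+(2d+1)log ℓ. Define margins by β_0 = L and β_i = (β_{i−1}ℓ^{1.1})^{1/2}, up to the first index u with β_u ≤ ℓ^{1.2}. Since β_i ≤ ℓ^{1.1}L^{2^{−i}},

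$$u\le\lceil\log_2(10\ell/\log\ell)\rceil.\tag{21}$$

Also β_{i+1} ≤ ℓ^{−0.05}β_i for i < u. Put β_{u+1} = −ℓ^{0.8} and β_{u+2} = −ℓ^{1.2}.

The attempt starts with n_0 = ⌊Lp/2⌋. Writing θ̂_i = θ̂(n_i), it continues with

$$n_i=\big\lceil(b-\beta_i)\,t(\hat\theta_{i-1})\big\rceil.$$

It ends after stage u+1 if it then has a certificate, and after stage u+2 otherwise.

Work on 𝓔, and put C₁ = 1+max_{Π⁺}T. We show by induction that Δ_i > 0 and |Δ_i| ≤ C₁β_{i−1} for 1 ≤ i ≤ u+1. This is clear for i = 1. If it holds for some i ≤ u, then (14) and (16) give

$$L|\hat\theta_i-\hat\theta_{i-1}|\le C\sqrt{\beta_{i-1}\ell}=C\ell^{-0.05}\beta_i.$$

Since t is Lipschitz, Δ_{i+1} = β_i(t(θ̂_i)+o(1)), uniformly in i. This completes the induction.

Let X = |ξ(n_{u+1})−ξ(n_u)|. By (14), X = O(ℓ^{1.1}). By (16),

$$n_{u+1}=(b+\ell^{0.8})\,t(\hat\theta_{u+1})+O(X+1).$$

The inequality n ≥ b·t(θ̂(n)) implies G(n) ≥ b**1**. So stage u+1 yields a certificate unless X ≥ cℓ^{0.8}. Since |Δ_{u+1}| = O(ℓ^{1.2}), Chebyshev's inequality bounds the probability of this exception by O(ℓ^{−0.4}).

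If stage u+2 is needed, then Δ_{u+2} = ℓ^{1.2}(t+o(1)) > 0 and

$$n_{u+2}=(b+\ell^{1.2})\,t(\hat\theta_{u+2})+O(\ell^{1.1}).$$

So on 𝓔 the attempt always ends with a certificate.

At the final count n we have n ≤ (b+Y)t(θ̂), where Y = 2ℓ^{1.2} in the exceptional case and Y = 2ℓ^{0.8} otherwise. Hence E[Y;𝓔] = O(ℓ^{0.8}). By Lemma 1(b) and (15),

$$Z_j(n)\le I_n(\hat\theta,\lambda_j(\theta))\le(b+Y)(1+C|\hat\theta-\theta|^2)\le b+Y+C|\xi(n)|^2/L.$$

The two parts of (2) now give E_θ|n| ≤ T(θ)b+O(ℓ^{0.8}). The fallback is used only on 𝓔ᶜ, and adds O(1/L). This proves Theorem 2. ∎

## 7. Proof of Theorem 3

**Upper bounds.** With the fallback in (S), the test of Section 6 has at most u+4 stages. By (21), u+4 ≤ K\*+9. This proves the first assertion of (a).

For (b), use the attempt of Section 5 with k = m, and use repetition as the fallback. Its excess is O(s_m) = o(h), and E_θM ≤ m+1+o(1) uniformly on Π.

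**A one-stage inequality.** Fix θ. By (3), each matrix UᵀH_aU is nonzero. So we can choose w in the interior of 𝒲 with w·**1** = 1 and wᵀUᵀH_aUw > 0 for every a. Put X_i = w·x_i, so that X_{−1} = L.

We claim that for a constant g₀, all large y, and g₀ ≤ g ≤ √(log y),

$$P_\theta(X_{i-1}\ge y,\ X_i<\sqrt y)\le Cg^{-2}+C\,\bar e\,e^{g^2}y^{-1/2}.\tag{22}$$

Given 𝓕_{i−1}, the variable X_i has mean μ = X_{i−1}−w·DΔ_i and variance V ≍ w·DΔ_i. On {X_{i−1} ≥ y} there are three cases.

1. If μ ≥ X_{i−1}/2, then V ≤ CX_{i−1}. Chebyshev's inequality bounds the conditional probability of X_i < √y by C/y.
2. If g√V ≤ μ < X_{i−1}/2, then V ≥ cy. Chebyshev's inequality gives the bound 4/g².
3. Otherwise V ≥ cy and μ < g√V. By (4), E[X_i⁻ | 𝓕_{i−1}] ≥ √V e^{−g²}. By Lemma 2(b), this case has probability at most Cē e^{g²}/√y.

This proves (22).

**Lower bound in (a).** Suppose that, along a sequence, tests with K ≤ K\*−3 stages have ∫e dπ = O(ℓ). By Fatou's lemma, ē(θ) = O(ℓ) for some θ along a subsequence.

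Apply (22) for i = 0,…,K−1, with y = L^{2^{−i}} and g² = (log y)/4. Since L^{2^{−K}} ≥ ℓ⁸, the bounds C/log y+Cℓy^{−1/4} sum to o(1). Hence w·x(N) ≥ ℓ⁸ with probability tending to 1, contradicting Lemma 2(a). Together with Theorem 2, this proves (a).

**Lower bound in (b).** We may assume ∫e dπ = O(h), so (5) holds along a subsequence. Fix θ with t(θ) ≠ p, which is true for almost every θ, and a further subsequence with ē(θ) = O(h).

By (5), X_0 = w·D(Lt−n_0)+O_P(√L) ≥ cL with probability tending to 1. Apply (22) for i = 1,…,m−1, with g → ∞ slowly. Because γ < 2^{−(m−1)}, we obtain X_{m−1} ≥ (cL)^{2^{−(m−1)}} with probability tending to 1.

By Lemma 2(a), it follows that P_θ(M ≥ m+1) → 1. Fatou's lemma, applied to (e+C)/h+E_θM, finishes the proof. ∎

## 8. Best-arm identification

Here d = A, and experiment a depends only on θ_a. Let μ_a be the means and kl the one-arm divergence. Consider the component where arm 1 is uniquely best. The pieces Λ_j, for j = 2,…,A, are the sets where arm j is at least as good as arm 1.

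Garivier and Kaufmann [6, Lemmas 3–4 and Theorem 5] prove the following. The optimal design t is unique and positive, and all A−1 constraints bind. The point λ_j replaces both μ_1 and μ_j by

$$\bar\mu_j=\frac{t_1\mu_1+t_j\mu_j}{t_1+t_j},$$

and t is characterized by

$$\mathrm{kl}(\mu_1,\bar\mu_j)+\frac{t_j}{t_1}\mathrm{kl}(\mu_j,\bar\mu_j)=\frac1{t_1}\quad(j\ge2),\qquad \sum_{j\ge2}\frac{\mathrm{kl}(\mu_1,\bar\mu_j)}{\mathrm{kl}(\mu_j,\bar\mu_j)}=1.$$

Row j of D is positive in columns 1 and j and zero elsewhere. So (R3) holds with q_j = 1/kl(μ_j,μ̄_j).

The left side of the first equation has positive derivative in t_j/t_1, and so does the j-th term of the sum. By the implicit function theorem, t and the λ_j are real-analytic. This gives (R2), and (R1) is immediate.

The map λ_j has rank A−1 wherever the gradient of μ̄_j in (μ_1,μ_j) is nonzero. Since μ_j < μ̄_j < μ_1, this gradient does not vanish identically. By analyticity it vanishes only on a closed null set. Thus (R1)–(R4) hold, with r = 1, on an open set 𝒰 of full measure.

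For normal arms with an indifference zone of width η₀ > 0, the pieces are {μ_j ≥ μ_1+η₀}. Shifting μ_1 by η₀ reduces the design problem to the one above. So (R1)–(R3) hold wherever the best mean leads by more than η₀. Condition (S) holds by sampling the arms equally and selecting the largest sample mean.

**Proof of Corollary 4.** A procedure with error probability at most α at every instance with a unique best arm has level α. Indeed, the bound extends to ties by Fatou's lemma. Conversely, level α/A implies error probability at most α, and this changes L by only O(1).

For the upper bound, exhaust 𝒰 by compact sets Π. Use the tests of Theorem 2, letting Π grow sufficiently slowly as α → 0. If almost sure termination at every instance is required, interleave the fallback with any terminating procedure of level α/5. The error budget allows this, and the expected size of the fallback on Π remains O(L).

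If the lower bound failed on a set of positive measure, there would be ε > 0 and a compact subset of 𝒰 of positive measure on which, from some point on, e ≤ (T/2−ε)ℓ everywhere. Taking π uniform on that set contradicts Theorem 2. ∎
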